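\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\hy}{\widehat y}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Gauss Factors and the Cluster Structure for Bosonic Plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

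\begin{abstract}
Let $\cR_{\ell,m}$ be the algebra of polynomials in $m$ symmetric
$\ell\times\ell$ matrices that are invariant under simultaneous unitriangular
congruence.  Fan and Fei proved that, for all $\ell,m\ge2$,
\[ \cR_{\ell,m}=\cU(\Sigma_{\ell,m}) \]
for a determinantal seed $\Sigma_{\ell,m}$ whose frozen variables are not
inverted.  We give a short direct proof.  The Gauss factors of the $m$ matrices
are joined by a chain of elementary column operations whose parameters are
Laurent monomials in the seed.  Algebraic independence, full rank, regularity
of the exchange relations, and both inclusions are read from this chain.  The
proof needs neither the cluster structure for the flagged Kronecker quiver nor
any folding, and it involves no case-by-case test of irreducibility or
coprimality.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

The bosonic plethysm problem asks for the irreducible constituents of
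$\mathbf S_\mu(\Sym^2V)$.  Through the Jacobi--Trudi identity, their
multiplicities are determined by the dimensions of the weight spaces of
\[ \cR_{\ell,m}=\Sym(\Sym^2V\otimes W)^{U_\ell},
   \qquad V=\kk^\ell,\quad W=\kk^m. \]
Here $\kk$ is algebraically closed of characteristic zero and $U_\ell$ is the
upper unitriangular group.  In coordinates, $\cR_{\ell,m}$ consists of the
polynomials in symmetric matrices $C_1,\ldots,C_m$ that are unchanged when
every $C_n$ is replaced by $LC_nL^T$, with $L$ lower unitriangular.

\subsection{Main result}

Fan and Fei \cite{FF} attach to this algebra a family of determinants and an
exchange matrix, which together form $\Sigma_{\ell,m}$.  Both are written out
in Section~\ref{sec:seed}.  We reprove the main theorem of that paper
\cite[Theorems~A and~6.16]{FF}.

\begin{theoremA}[Fan--Fei]
Let $\ell,m\ge2$.  Then $\Sigma_{\ell,m}$ is a skew-symmetrizable seed of full
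row rank in $\Frac(\cR_{\ell,m})$, and its upper cluster algebra, formed
without inverting the frozen variables, is
\[ \cU(\Sigma_{\ell,m})=\cR_{\ell,m}. \]
\end{theoremA}

The only result on cluster algebras that we quote is the upper-bound theorem
for seeds of full rank \cite[Corollary~1.9]{BFZ}.  The proof also shows that
the normalizing scalars of the seed, which are not computed in \cite{FF}, can
be taken to be explicit signs.

\subsection{The chain of Gauss factors}

Write $C_n=L_nD_nL_n^T$ with $L_n$ lower unitriangular and $D_n$ diagonal.
Every invariant is a polynomial in the entries of the matrices $D_n$ and
$L_1^{-1}L_n$.  We pass from $L_1$ to $L_2$, then to $L_3$, and so on, by steps
that add to one column a multiple of the next.  Along the way the columns are
labelled by vertices of the seed, and each multiplier is a Laurent monomial.
Invariants are therefore Laurent polynomials in the initial cluster.

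A mutable variable $z_u$ occurs in the denominator of a multiplier only when a
column acquires or loses the label $u$.  If $\sigma_-$ and $\sigma_+$ are the
multipliers at these two moments, then
\begin{equation}
 \sigma_-+\sigma_+
 =z_u'\cdot(\text{a Laurent monomial not involving }z_u),
 \label{eq:intro-sum}
\end{equation}
where $z_u'$ is the mutated variable.  We use this identity twice.  Merging the
two steps removes the pole along $z_u$, so invariants are Laurent polynomials
in the adjacent clusters too.  This forces the initial variables to be prime in
$\cR_{\ell,m}$.  On the other hand, the left side of \eqref{eq:intro-sum} is a
difference of two matrix entries with no pole along $z_u$.  Hence $z_u'$ is a
polynomial, and the opposite inclusion follows.

\subsection{Relation to earlier work}

The seed and the statement of Theorem~A are due to Fan and Fei.  Their proof
starts from Fei's theorem that the semi-invariants of the flagged Kronecker
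quiver form an upper cluster algebra \cite{Fei}.  They transfer that structure
to matrices and fold it by transposition.  One inclusion is then obtained by
comparing two Gauss localizations.  The other needs irreducibility and
coprimality statements, which they establish through incidence varieties,
weight computations, and several families of explicit curves
\cite[Sections~6.2--6.3 and Appendix~B]{FF}.  No result of \cite{FF} or
\cite{Fei} is used below.  The reddening sequences and theta bases of
\cite[Theorems~B and~C]{FF} rest on further arguments, which we do not revisit.
Cluster structures for a single symmetric matrix are treated in \cite{Ye,WY}.

The tools we use have well-known sources.  Elementary factorizations whose
parameters are ratios of four minors go back to the Chamber Ansatz of
Berenstein, Fomin and Zelevinsky \cite{BFZ96}, and our sweep across a triangle
is a form of the snake calculus of Fock and Goncharov \cite[Section~9]{FG}.
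Such factorizations were used to control adjacent cluster charts of double
Bruhat cells in \cite{Zel,BFZ}; see \cite{IO} for the Laurent property of
Wilson lines.  The argument deducing irreducibility from the Laurent property
is that of Geiss, Leclerc and Schr\"oer \cite[Theorem~1.3]{GLS}, and the last
step is the starfish argument of Fomin and Pylyavskyy
\cite[Proposition~3.6]{FP}.  Our contribution is to arrange the whole seed
$\Sigma_{\ell,m}$ along one chain, in which the symmetry of $C_n$ joins a sweep
by rows to a sweep by columns, and to derive every part of Theorem~A from it.

\subsection{Organization}

Section~\ref{sec:preliminaries} collects standard facts, and
Section~\ref{sec:seed} defines the seed.  The chain is built in
Section~\ref{sec:chain}.  Theorem~A is proved in Section~\ref{sec:upper}.

\section{Invariants and upper bounds}
\label{sec:preliminaries}

\subsection{The invariant ring}

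Fix $\ell,m\ge2$.  Let $S$ be the polynomial ring in the entries of the generic
symmetric matrices $C_1,\ldots,C_m$, let $K=\Frac(S)$, and abbreviate
$\cR=\cR_{\ell,m}\subseteq S$.  For $f\in\cR$, the equality
\begin{equation}
 f=f(L^{-1}C_1L^{-T},\ldots,L^{-1}C_mL^{-T})
 \label{eq:invariance}
\end{equation}
is a polynomial identity in the entries of the lower unitriangular matrix $L$.
It therefore remains true when $L$ has entries in $K$.

The ring $\cR$ is factorial.  Indeed, $U_\ell$ is connected and has no
nontrivial characters, so it fixes every prime factor in $S$ of a nonzero
invariant, and these factors are prime in $\cR$.

Let $h_k^{(n)}$ be the leading principal $k\times k$ minor of $C_n$, with
$h_0^{(n)}=1$, and put $\Delta_n=h_\ell^{(n)}$.  Over $K$ we have the Gauss
decomposition
\begin{equation}
 C_n=L_nD_nL_n^T,\qquad
 D_n=\diag(\pi_1^{(n)},\ldots,\pi_\ell^{(n)}),\qquad
 \pi_k^{(n)}=h_k^{(n)}/h_{k-1}^{(n)}.
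 \label{eq:gauss}
\end{equation}
The $(r,k)$-entry of the lower unitriangular matrix $L_n$ is the minor of $C_n$
on rows $1,\ldots,k-1,r$ and columns $1,\ldots,k$, divided by $h_k^{(n)}$.

\subsection{Upper bounds with polynomial coefficients}

Let $\Sigma=(B,\mathbf z)$ be a seed with index set
$\mathscr I=\mathscr M\sqcup\mathscr F$, split into mutable and frozen indices.
The rows of $B=(b_{uv})$ are indexed by $\mathscr M$ and its columns by
$\mathscr I$.  For $u\in\mathscr M$ put
\[ \hy_u=\prod_vz_v^{b_{uv}},\qquad
   P_u=\prod_vz_v^{[b_{uv}]_+}+\prod_vz_v^{[-b_{uv}]_+},\qquad
   z_u'=P_u/z_u. \]
For a seed $t$ mutation equivalent to $\Sigma$, let $\cL_t^\circ$ be the ring
of Laurent polynomials over $\kk$ in all its variables.  Let
$\cL_t\subseteq\cL_t^\circ$ be the subring in which the frozen variables have
nonnegative exponents.  By definition, $\cU(\Sigma)=\bigcap_t\cL_t$.  The
subscript $0$ stands for $\Sigma$, and the subscript $u$ for its mutation
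at $u$.

\begin{lemma}\label{lem:upper-bound}
If $B$ has full row rank, then
$\cU(\Sigma)=\cL_0\cap\bigcap_{u\in\mathscr M}\cL_u^\circ$.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.9]{BFZ}, full rank implies that
$\cL_0^\circ\cap\bigcap_u\cL_u^\circ$ does not change when the seed is mutated,
so that it equals $\bigcap_t\cL_t^\circ$.  (The result is stated over
$\mathbb Z$; finite intersections commute with the flat extension to $\kk$.)
It remains to see that $\cL_t\cap\cL_{t'}^\circ\subseteq\cL_{t'}$ for adjacent
seeds $t,t'$.  Let $P$ be their exchange binomial.  If
$f\in\cL_t\cap\cL_{t'}^\circ$, then $P^af\in\cL_{t'}$ for some $a\ge0$.  No
frozen variable divides $P$, so $f\in\cL_{t'}$.
\end{proof}

\section{The determinantal seed}
\label{sec:seed}

\subsection{Chamber determinants}

For $2\le n\le m$, let $\Pi_n$ be the product of the $\Delta_r$ with $r<n$ and
$r$ even.  Define matrices over $K$ by
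\[ G_2=C_1,\qquad
   G_n=\begin{cases}
    (-1)^{\ell-1}C_nC_{n-1}^{-1}G_{n-1},&n\ge3\text{ odd},\\
    G_{n-1},&n\ge4\text{ even}.
   \end{cases} \]
Thus, for odd $n$,
\begin{equation}
 [\,C_n\mid G_n\,]
 =C_nC_{n-1}^{-1}\,[\,C_{n-1}\mid(-1)^{\ell-1}G_{n-1}\,].
 \label{eq:odd-transition}
\end{equation}
\emph{Triangle $n$} is a copy of the set of integer points $(i,j)$ with
$i,j\ge0$ and $i+j\le\ell$.  Let $p_{i,j}^{(n)}$ be the minor of
$[\,C_n\mid G_n\,]$ on the first $i+j$ rows, the first $i$ columns of $C_n$,
and the first $j$ columns of $G_n$.  Set
\begin{equation}
 x_{i,0}^{(n)}=p_{i,0}^{(n)},\qquad
 x_{i,j}^{(n)}=(-1)^{(n-1)ij}\,\Pi_n\,p_{i,j}^{(n)}\quad(j>0).
 \label{eq:x-definition}
\end{equation}
In particular $x_{i,0}^{(n)}=h_i^{(n)}$ and $x_{0,j}^{(2)}=h_j^{(1)}$.  We omit
the superscript when only triangle $n$ is involved.

\begin{lemma}\label{lem:chambers}
Each $x_{i,j}^{(n)}$ is a nonzero element of $\cR$.  For $0<j<\ell$,
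\begin{equation}
 x_{0,j}^{(n)}=x_{0,j}^{(n-1)}\quad(n\ge4\text{ even}),\qquad
 x_{\ell-j,j}^{(n)}=\Delta_n\,x_{\ell-j,j}^{(n-1)}\quad(n\ge3\text{ odd}).
 \label{eq:gluing}
\end{equation}
\end{lemma}

\begin{proof}
By Jacobi's identity, a minor of $C_r^{-1}$ becomes a polynomial after
multiplication by $\Delta_r$.  By the Cauchy--Binet formula, $\Pi_n$ then
clears the denominator of every minor of $G_n$, and Laplace expansion gives
$x_{i,j}\in S$.  The substitution $C_r\mapsto LC_rL^T$ sends $G_n$ to
$LG_nL^T$.  It changes the matrix defining $p_{i,j}$ by unitriangular row and
column operations, so $x_{i,j}\in\cR$.

Specialize $C_2,\ldots,C_{n-1}$ to the identity.  Specialize $C_1$ to the
identity if $n$ is even, and to the antidiagonal permutation matrix if $n$ is
odd.  Then $x_{i,j}$ becomes a minor of $C_n$ up to sign.  It is nonzero, since
no minor of the symmetric Cauchy matrix $(1/(r+s))_{r,s}$ vanishes.

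For even $n\ge4$ we have $G_n=G_{n-1}$ and $\Pi_n=\Pi_{n-1}$, which gives the
first equality in \eqref{eq:gluing}.  The second follows from
\eqref{eq:odd-transition}, because $\Pi_n=\Delta_{n-1}\Pi_{n-1}$ for odd $n$
and $(\ell-1)j\equiv(\ell-j)j\pmod2$.
\end{proof}

Delete the three corners of each triangle.  Glue triangle $n$ to triangle
$n-1$ along the side $i=0$ for even $n\ge4$, and along the side $i+j=\ell$ for
odd $n\ge3$, identifying points with equal coordinates.  The resulting points
are the \emph{vertices} $v=[n;i,j]$.  By Lemma~\ref{lem:chambers}, the rule
\begin{equation}
 x_{i,j}^{(n)}=\begin{cases}
  \Delta_nz_v,&n\text{ odd and }i+j=\ell,\\
  z_v,&\text{otherwise}
 \end{cases}
 \label{eq:z-definition}
\end{equation}
assigns a well-defined nonzero element $z_v\in\cR$ to each vertex.

Let $\mathbf z=(z_v)_{v\in\mathscr I}$ consist of these elements together with
$\Delta_1,\ldots,\Delta_m$.  The determinants $\Delta_r$ are frozen.  So are
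the vertices on one side of triangle $m$, namely $i+j=\ell$ if $m$ is even and
$i=0$ if $m$ is odd.  All other vertices are mutable.  Each triangle has
$\binom{\ell+2}2-3$ vertices, and each of the $m-2$ gluings identifies $\ell-1$
pairs.  Hence
\begin{equation}
 |\mathscr I|=m\binom{\ell+1}2-\binom\ell2,\qquad |\mathscr F|=m+\ell-1.
 \label{eq:count}
\end{equation}

\subsection{The exchange matrix}
\label{subsec:exchange}

We define $B$ by listing the Laurent monomials $\hy_u$, to be rewritten in the
variables $\mathbf z$ by \eqref{eq:z-definition}.  The corners that occur are
$x_{0,0}^{(n)}=1$, $x_{\ell,0}^{(n)}=\Delta_n$, and
$x_{0,\ell}^{(2)}=\Delta_1$.  Let $u=[n;i,j]$ be mutable and put
$\varepsilon=(-1)^n$.
\begin{align*}
 \text{(a)}\quad&j=0:
 &\hy_u&=\left(\frac{x_{i+1,0}\,x_{i-1,1}^2}
                    {x_{i-1,0}\,x_{i,1}^2}\right)^{\varepsilon};\\
 \text{(b)}\quad&i=0,\ n=2:
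 &\hy_u&=\frac{x_{0,j-1}\,x_{1,j}^2}{x_{0,j+1}\,x_{1,j-1}^2};\\
 \text{(c)}\quad&i,j>0,\ i+j<\ell:
 &\hy_u&=\left(\frac{x_{i,j-1}\,x_{i+1,j}\,x_{i-1,j+1}}
                    {x_{i,j+1}\,x_{i-1,j}\,x_{i+1,j-1}}\right)^{\varepsilon};\\
 \text{(d)}\quad&i+j=\ell,\ n<m\text{ even}:
 &\hy_u&=\frac{x_{i,j-1}^{(n)}\,x_{i-1,j}^{(n+1)}}
              {\Delta_n^{\delta_{j,1}}\,x_{i-1,j}^{(n)}\,x_{i,j-1}^{(n+1)}};\\
 \text{(e)}\quad&i=0,\ n<m\text{ odd}:
 &\hy_u&=\frac{x_{1,j-1}^{(n)}\,x_{1,j}^{(n+1)}}
              {x_{1,j}^{(n)}\,x_{1,j-1}^{(n+1)}}.
\end{align*}
Here $\delta_{j,1}$ is the Kronecker delta.  Put
$\Sigma_{\ell,m}=(B,\mathbf z)$.

For odd $n$, the factors $\Delta_n$ from \eqref{eq:z-definition} cancel in (c).
One of them survives in the denominator of (e) when $j=\ell-1$, and for
$i=\ell-1$ they turn (a) into
$\Delta_nh_{\ell-2}^{(n)}z_{[n;\ell-1,1]}^2/z_{[n;\ell-2,1]}^2$.  The binomials
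$P_u$ are thus exactly those of \cite[Theorem~5.4(a)--(e)]{FF}.  The functions
$z_v$ are those of \cite[Sections~4.4--4.6]{FF}, where they are specified up to
nonzero scalars.  Remark~\ref{rem:normalization} shows that the choice of
scalars is immaterial.

\begin{lemma}\label{lem:skew}
Put $d_u=1$ in cases \textup{(a)} and \textup{(b)}, and $d_u=2$ in the other
cases.  Then $d_ub_{uv}=-d_vb_{vu}$ for all mutable $u,v$.
\end{lemma}

\begin{proof}
In triangle $n$, draw an arrow between two vertices whenever the head minus the
tail is $\varepsilon(1,0)$, $\varepsilon(-1,1)$, or $\varepsilon(0,-1)$.  Give
the arrow weight $0$ if it runs along a glued side, weight $1$ if it runs along
any other side, and weight $2$ otherwise.  Formulas (a)--(e) say that
$d_ub_{uv}$ is the weight from $u$ to $v$ minus the weight from $v$ to $u$.
\end{proof}

\section{A chain through the Gauss factors}
\label{sec:chain}

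\subsection{Two three-term identities}

Fix $n$, and let $a_r$ and $g_r$ be the columns of $C_n$ and $G_n$.  Varying
one row or one column of the minor $p_{i,j}$ gives two vectors in $K^\ell$,
with $r$th coordinates
\begin{align*}
 \xi_{i,j}(r)&=p_{i,j}^{-1}\cdot
   (p_{i,j}\text{ with row }i+j\text{ replaced by row }r)&&(i+j\ge1),\\
 \eta_{i,j}(r)&=p_{i,j}^{-1}\cdot
   (p_{i,j}\text{ with column }a_i\text{ replaced by }a_r)&&(i\ge1).
\end{align*}
The first nonzero coordinate of each vector equals $1$.  It is in position
$i+j$ for $\xi_{i,j}$, and in position $i$ for $\eta_{i,j}$.  At a vertex
$v=[n;i,j]$, both vectors have coordinates in the ring
\begin{equation}
 S[\Delta_1^{-1},\ldots,\Delta_m^{-1},z_v^{-1}].
 \label{eq:column-ring}
\end{equation}

\begin{lemma}\label{lem:three-term}
With $\varepsilon=(-1)^n$, we have
\begin{align}
 \xi_{i+1,j}&=\xi_{i,j+1}+\varepsilon s_{i,j}\,\xi_{i+1,j+1},
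 &s_{i,j}&:=\frac{x_{i,j}\,x_{i+1,j+1}}{x_{i+1,j}\,x_{i,j+1}}
 &&(i+j\le\ell-2),
 \label{eq:xi-step}\\
 \eta_{i,j+1}&=\eta_{i,j}+\varepsilon t_{i,j}\,\eta_{i+1,j},
 &t_{i,j}&:=\frac{x_{i-1,j+1}\,x_{i+1,j}}{x_{i,j}\,x_{i,j+1}}
 &&(i\ge1,\ i+j<\ell).
 \label{eq:eta-step}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:x-definition}, writing $p$ for $x$ in the two fractions turns them
into $-\varepsilon s_{i,j}$ and $-\varepsilon t_{i,j}$.  A determinant,
regarded as a function $\br{\cdot}{\cdot}$ of two of its columns, satisfies the
Pl\"ucker relation
\begin{equation}
 \br{w_1}{w_2}\br{w_3}{w_4}
 =\br{w_1}{w_3}\br{w_2}{w_4}-\br{w_1}{w_4}\br{w_2}{w_3}.
 \label{eq:plucker}
\end{equation}

Equation \eqref{eq:xi-step} is clear in the coordinates $r\le i+j+1$.  For
larger $r$, restrict all columns to the rows $1,\ldots,i+j+1,r$, and let $e,e'$
be the last two standard basis vectors of $K^{i+j+2}$.  Put $a=a_{i+1}$,
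$g=g_{j+1}$, and $\br w{w'}=\det(a_1,\ldots,a_i,w,g_1,\ldots,g_j,w')$.  Then
\begin{align*}
 \br ag&=p_{i+1,j+1}\,\xi_{i+1,j+1}(r),
 &\br a{e'}&=p_{i+1,j},
 &\br ae&=-\br a{e'}\,\xi_{i+1,j}(r),\\
 \br e{e'}&=(-1)^jp_{i,j},
 &\br g{e'}&=(-1)^jp_{i,j+1},
 &\br ge&=-\br g{e'}\,\xi_{i,j+1}(r).
\end{align*}
Now \eqref{eq:plucker} for $(a,g,e,e')$ is the $r$th coordinate of
\eqref{eq:xi-step}.

For \eqref{eq:eta-step}, restrict to the rows $1,\ldots,i+j+1$, and let $e$ be
the last standard basis vector of $K^{i+j+1}$.  Put $g=g_{j+1}$ and
$\br w{w'}=\det(a_1,\ldots,a_{i-1},w,g_1,\ldots,g_j,w')$.  For every $r$,
\begin{align*}
 \br{a_i}{a_r}&=(-1)^jp_{i+1,j}\,\eta_{i+1,j}(r),
 &\br{a_r}e&=p_{i,j}\,\eta_{i,j}(r),\\
 \br ge&=(-1)^jp_{i-1,j+1},
 &\br{a_r}g&=p_{i,j+1}\,\eta_{i,j+1}(r).
\end{align*}
Apply \eqref{eq:plucker} to $(a_i,a_r,g,e)$.
\end{proof}

\begin{lemma}\label{lem:sides}
Let $0<k<\ell$.  Column $k$ of $L_1$ is $\xi_{0,k}^{(2)}$, and for $n\ge2$
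column $k$ of $L_n$ is $\xi_{k,0}^{(n)}=\eta_{k,0}^{(n)}$.  Moreover,
\[ \xi_{0,k}^{(n)}=\xi_{0,k}^{(n-1)}\quad(n\ge4\text{ even}),\qquad
   \eta_{k,\ell-k}^{(n)}=\eta_{k,\ell-k}^{(n-1)}\quad(n\ge3\text{ odd}). \]
\end{lemma}

\begin{proof}
The first assertions follow from the formula for the entries of $L_n$ and the
symmetry of $C_n$.  The vector $\xi_{0,k}^{(n)}$ depends only on $G_n$.  The
coordinates of $\eta_{k,\ell-k}^{(n)}$ are ratios of two maximal minors of
$[\,C_n\mid G_n\,]$ that use the same columns of $G_n$.  Such ratios are
preserved by \eqref{eq:odd-transition}.
\end{proof}

\subsection{Construction of the chain}

A \emph{frame} is a lower unitriangular matrix over $K$ whose first $\ell-1$
columns are labelled by distinct vertices, each of these columns being one of
the vectors $\xi$ or $\eta$ attached to its label.  Let $E_k(\sigma)$ be the
identity matrix with $\sigma$ inserted in position $(k+1,k)$.  Right
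multiplication by $E_k(\sigma)$ adds $\sigma$ times column $k+1$ to column $k$.
A \emph{step in column $k$ with parameter $\sigma$} leads from a frame $F$ to
the frame $FE_k(\sigma)$ and changes the label of column $k$ only.

\begin{proposition}[the chain]\label{prop:chain}
There is a sequence of frames $F_0,\ldots,F_N$, joined by steps, with the
following properties.
\begin{enumerate}
\item The sequence crosses the triangles $2,\ldots,m$ in turn.  In triangle
$n$, the label of column $k$ follows the route
\begin{equation}
 (0,k),\ (1,k-1),\ \ldots,\ (k,0),\ (k,1),\ \ldots,\ (k,\ell-k),
 \label{eq:route}
\end{equation}
forwards for even $n$ and backwards for odd $n$.  The step between $(i,j+1)$
and $(i+1,j)$ has parameter $s_{i,j}$, and the step between $(i,j)$ and
$(i,j+1)$ has parameter $t_{i,j}$.
\item There are indices $0=q_1<\cdots<q_m$ such that $F_{q_n}=L_n$, with column
$k$ labelled by the vertex of $h_k^{(n)}$.  The labels of $F_0,\ldots,F_{q_m}$
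are mutable, and those of $F_N$ are frozen.
\item A step that changes the label of column $k$ from $v$ to $w$ has parameter
$M/(z_vz_w)$, where $M$ is a monomial in the variables other than $z_v,z_w$.
If $u$ labels column $k-1$ or column $k+1$ at that step, then $z_u$ occurs
in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
In triangle $n$, begin with the frame whose columns are the $\xi_{0,k}$, and
make two sweeps.

The first sweep has rounds $j=\ell-2,\ldots,0$.  In round $j$, replace
$\xi_{i,j+1}$ by $\xi_{i+1,j}$ for $i=0,\ldots,\ell-2-j$, in this order.  At
each replacement, the preceding column, if there is one, is $\xi_{i,j}$, and
the following column is $\xi_{i+1,j+1}$.  The sweep ends at $L_n$, whose
columns are $\xi_{k,0}=\eta_{k,0}$.

The second sweep has rounds $j=0,\ldots,\ell-2$.  In round $j$, replace
$\eta_{i,j}$ by $\eta_{i,j+1}$ for $i=1,\ldots,\ell-1-j$, in this order.  Now
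the preceding column, if there is one, is $\eta_{i-1,j+1}$, and the following
column is $\eta_{i+1,j}$.  This sweep ends at the frame with columns
$\eta_{k,\ell-k}$.

By Lemma~\ref{lem:three-term}, the replacements are steps with parameters
$\varepsilon s_{i,j}$ and $\varepsilon t_{i,j}$.  For odd $n$, reverse the
entire list of frames; this removes the sign $\varepsilon=-1$.  By
Lemma~\ref{lem:sides}, the list for triangle $2$ begins at $L_1$, and each
later list begins where the previous one ends.  Their concatenation satisfies
(1).  It also satisfies (2), because the frozen vertices are the final points
of the routes in triangle $m$.

In $s_{i,j}$ and $t_{i,j}$, the four factors sit at distinct points of one
triangle.  Those of the denominator sit at the old and new labels, and the
labels of the neighboring columns are among those of the numerator.  When we
substitute \eqref{eq:z-definition}, a factor $\Delta_n$ enters a denominator
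only in $t_{i,j}$ with $n$ odd and $i+j=\ell-1$.  There it cancels against the
factor $\Delta_n$ of $x_{i+1,j}$.  This proves (3).
\end{proof}

\begin{example}
For $\ell=3$ and even $n$, the labels of the two columns change as follows,
with $ij$ standing for $(i,j)$.  The middle frame is $L_n$.
\[ (01,02)\xrightarrow{s_{0,1}}(01,11)\xrightarrow{s_{0,0}}(10,11)
   \xrightarrow{s_{1,0}}(10,20)\xrightarrow{t_{1,0}}(11,20)
   \xrightarrow{t_{2,0}}(11,21)\xrightarrow{t_{1,1}}(12,21). \]
\end{example}

\subsection{Consecutive parameters}

A \emph{visit} to a mutable vertex $u$ is a maximal run of consecutive frames
in which $u$ labels a given column.  By \eqref{eq:route}, an interior vertex
receives two visits and any other mutable vertex receives one.  Let $\sigma_+$
be the parameter of the step that ends the visit.  If the visit does not
contain $F_0$, let $\sigma_-$ be the parameter of the step that begins it.

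\begin{lemma}\label{lem:visit}
For a visit to $u$ in column $k$,
\begin{align}
 \sigma_+/\sigma_-&=\hy_u
 &&\text{if the visit does not contain }F_0,
 \label{eq:ratio}\\
 \sigma_+^2\,\pi_k^{(n)}/\pi_{k+1}^{(n)}&=\hy_u
 &&\text{if the visit contains }F_{q_n}.
 \label{eq:pivot}
\end{align}
\end{lemma}

\begin{proof}
The parameters of the steps that can meet the point $(i,j)$ are given by
\begin{align*}
 x_{i,j}\,s_{i-1,j}&=\frac{x_{i-1,j}\,x_{i,j+1}}{x_{i-1,j+1}},
 &x_{i,j}\,s_{i,j-1}&=\frac{x_{i,j-1}\,x_{i+1,j}}{x_{i+1,j-1}},\\
 x_{i,j}\,t_{i,j-1}&=\frac{x_{i-1,j}\,x_{i+1,j-1}}{x_{i,j-1}},
 &x_{i,j}\,t_{i,j}&=\frac{x_{i-1,j+1}\,x_{i+1,j}}{x_{i,j+1}}.
\end{align*}
We compare with the list in Section~\ref{subsec:exchange}.  In case (a), the
ratio $\sigma_+/\sigma_-$ is $(t_{i,0}/s_{i-1,0})^\varepsilon$.  In case (c) it
is $(s_{i,j-1}/s_{i-1,j})^\varepsilon$ for one visit and
$(t_{i,j}/t_{i,j-1})^\varepsilon$ for the other.  Each of these equals $\hy_u$.

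In case (d) the ratio is $t_{i,j-1}^{(n+1)}/t_{i,j-1}^{(n)}$.  By
\eqref{eq:gluing}, the factor $x_{i+1,j-1}/x_{i,j}$ is the same in both
triangles if $j>1$.  For $j=1$ it is $\Delta_n/z_u$ in triangle $n$ and $1/z_u$
in triangle $n+1$.  In case (e) the ratio is
$s_{0,j-1}^{(n+1)}/s_{0,j-1}^{(n)}$, and the factor $x_{0,j-1}/x_{0,j}$ is the
same in both triangles.  In either case we obtain $\hy_u$, which proves
\eqref{eq:ratio}.

For $n\ge2$ the visit in \eqref{eq:pivot} is to $[n;k,0]$, and
\[ \sigma_-\sigma_+=s_{k-1,0}\,t_{k,0}
   =\frac{x_{k-1,0}\,x_{k+1,0}}{x_{k,0}^2}
   =\frac{\pi_{k+1}^{(n)}}{\pi_k^{(n)}}. \]
So \eqref{eq:pivot} follows from \eqref{eq:ratio}.  For $n=1$ the visit is to
$[2;0,k]$.  In triangle $2$ we have $\sigma_+=s_{0,k-1}$ and
$\pi_k^{(1)}/\pi_{k+1}^{(1)}=x_{0,k}^2/(x_{0,k-1}x_{0,k+1})$, and substitution
gives (b).
\end{proof}

\section{The upper cluster algebra}
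\label{sec:upper}

\subsection{The initial Laurent ring}

Let $\cL_0\subseteq K$ be the algebra generated by $\mathbf z$ and the inverses
of its mutable members.

\begin{proposition}\label{prop:initial}
We have $\cR\subseteq\cL_0$.  The family $\mathbf z$ is algebraically
independent, and $B$ has full row rank.
\end{proposition}

\begin{proof}
Put $Y_n=F_0^{-1}F_{q_n}$, the product of the matrices $E_k(\sigma)$ over the
first $q_n$ steps.  By \eqref{eq:gauss},
\begin{equation}
 F_0^{-1}C_nF_0^{-T}=Y_nD_nY_n^T\qquad(1\le n\le m).
 \label{eq:reconstruction}
\end{equation}
The parameters of these steps have only mutable variables in their
denominators, by Proposition~\ref{prop:chain}(2) and (3).  The same is true of
the pivots $\pi_k^{(n)}$.  Hence \eqref{eq:invariance} gives
$\cR\subseteq\cL_0$.

By \eqref{eq:reconstruction}, the field $K$ is generated by $\mathbf z$ and the
$\binom\ell2$ entries of $F_0$ below the diagonal.  By \eqref{eq:count}, the
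number of these generators equals the transcendence degree of $K$.  They are
therefore algebraically independent.

Suppose that $\gamma\in\mathbb Z^{\mathscr I}$ satisfies $B\gamma=0$ and
vanishes at the $m+\ell-1$ indices of
$\Delta_1,\ldots,\Delta_m,h_1^{(1)},\ldots,h_{\ell-1}^{(1)}$.  Grade the
Laurent polynomials in $\mathbf z$ by $\deg z_v=\gamma_v$.  Then all $\hy_u$
and all pivots of $C_1$ have degree zero.  By \eqref{eq:pivot} with $n=1$, the
first parameter in each column has degree zero, and by \eqref{eq:ratio} so does
every later one.  By \eqref{eq:pivot} again, the pivots of any one $C_n$ have a
common degree, which is zero because their product is $\Delta_n$.  Now
\eqref{eq:invariance} and \eqref{eq:reconstruction} put all of $\cR$ in degree
zero.  Since $z_v\in\cR$, we get $\gamma=0$.  Thus
$\dim\ker B\le m+\ell-1=|\mathscr F|$, and $B$ has rank $|\mathscr M|$.
\end{proof}

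Together with Lemma~\ref{lem:skew}, this shows that $\Sigma_{\ell,m}$ is a seed
in $\Frac(\cR)$.

\subsection{The adjacent Laurent rings}

Consider a visit to a mutable vertex $u$.  By Proposition~\ref{prop:chain}(3),
the products $z_u\sigma_\pm$ are Laurent monomials not involving $z_u$.  The
quotient $(1+\hy_u)/z_u$ is $z_u'$ times such a monomial.  If the visit does
not contain $F_0$, then \eqref{eq:ratio} gives
\begin{equation}
 \sigma_-+\sigma_+=z_u\sigma_-\cdot\frac{1+\hy_u}{z_u}
 =z_u'\cdot(\text{a Laurent monomial not involving }z_u).
 \label{eq:sum}
\end{equation}

\begin{proposition}\label{prop:adjacent}
For every mutable $u$, we have $\cR\subseteq\cL_u^\circ$.
\end{proposition}

\begin{proof}
The ring $\cL_u^\circ$ contains $z_u=P_u/z_u'$, the quotient $(1+\hy_u)/z_u$,
and all Laurent monomials not involving $z_u$.  We modify the chain by
performing the closing step of each visit to $u$ in advance:
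\[ \widetilde F_q=\begin{cases}
    F_qE_k(\sigma_+),&F_q\text{ belongs to a visit to $u$ in column $k$},\\
    F_q,&u\text{ is not a label of }F_q.
   \end{cases} \]

We claim that each $\widetilde F_{q-1}^{-1}\widetilde F_q$ has entries in
$\cL_u^\circ$.  If the step from $F_{q-1}$ to $F_q$ ends a visit, this matrix
is the identity.  If the step begins a visit, the matrix is
$E_k(\sigma_-+\sigma_+)$, and \eqref{eq:sum} applies.  Any other step, say
$E_r(\sigma)$, has $\sigma\in\cL_u^\circ$ by Proposition~\ref{prop:chain}(3).
This settles the steps outside the visits.  During a visit in column $k$ we
have $r\ne k$, and the matrix is
\[ E_k(-\sigma_+)\,E_r(\sigma)\,E_k(\sigma_+). \]
It equals $E_r(\sigma)$ unless $r=k\pm1$, when it has one more entry,
$\pm\sigma\sigma_+$.  In that case $z_u$ occurs in the numerator of $\sigma$,
so $\sigma\sigma_+=(\sigma/z_u)(z_u\sigma_+)\in\cL_u^\circ$.  The claim
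follows.

Next let $q=q_n$, and consider $\widetilde F_q^{-1}C_n\widetilde F_q^{-T}$.  If
$u$ is not a label of $F_q$, this matrix is $D_n$, which does not involve
$z_u$.  If $u$ labels column $k$, then $z_u=h_k^{(n)}$ and the matrix is
$E_k(-\sigma_+)D_nE_k(-\sigma_+)^T$.  Only its block in rows and columns
$k,k+1$ involves $z_u$.  By \eqref{eq:pivot}, with superscripts omitted, this
block is
\[ \begin{pmatrix}
    \pi_k&-\sigma_+\pi_k\\
    -\sigma_+\pi_k&\pi_{k+1}+\sigma_+^2\pi_k
   \end{pmatrix}
  =\begin{pmatrix}
    z_u/h_{k-1}&-z_u\sigma_+/h_{k-1}\\
    -z_u\sigma_+/h_{k-1}&h_{k+1}(1+\hy_u)/z_u
   \end{pmatrix}. \]
In both cases all entries lie in $\cL_u^\circ$.  By the claim, the same holds
for $\widetilde F_0^{-1}C_n\widetilde F_0^{-T}$, for every $n$.  Apply
\eqref{eq:invariance} with $L=\widetilde F_0$.
\end{proof}

\subsection{The reverse inclusion}

\begin{lemma}\label{lem:prime}
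The $z_v$, $v\in\mathscr I$, are pairwise nonassociate primes of $\cR$.  For
mutable $u$, the element $z_u'$ lies in $\cR$ and is not divisible by $z_u$.
\end{lemma}

\begin{proof}
Row $u$ of $B$ is nonzero, so $P_u$ is a sum of two distinct monomials.  Hence
$z_u=P_u/z_u'$ is not a unit of $\cL_u^\circ$, whereas $z_u'$ and all other
$z_v$ are units.  By Propositions~\ref{prop:initial} and~\ref{prop:adjacent}, a
Laurent monomial in $\mathbf z$ that lies in $\cR$ therefore has no negative
exponent.  Suppose that $z_v=f_1f_2$ in $\cR$.  Both factors are units of
$\cL_0^\circ$, so they are scalar multiples of Laurent monomials.  Their
exponents are nonnegative, so one factor is constant.  Since $\cR$ is
factorial, $z_v$ is prime.  Algebraic independence shows that no two of these
primes are associate.

Let $u$ be mutable and not a label of $F_0$.  Choose a visit to $u$, in column
$k$, and let $v$ and $w$ be the labels of that column just before and just
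after it.  A step in column $k$ adds its parameter to the $(k+1,k)$-entry of
the frame, and other steps leave that entry alone.  Thus $\sigma_-+\sigma_+$ is
the difference of two coordinates, one from a column labelled $w$ and one from
a column labelled $v$.  By \eqref{eq:column-ring} and \eqref{eq:sum}, there is
a monomial $M$ in the variables other than $z_u$ with $Mz_u'\in S$.  This
element is invariant, so $z_u$ divides $MP_u$ in $\cR$.  As $z_u$ is prime and
does not divide $M$, we obtain $z_u'\in\cR$.

The remaining vertices are $u=[2;0,k]$.  Interchanging $C_1$ and $C_2$
preserves $\cR$ and sends $x_{i,j}^{(2)}$ to $(-1)^{ij}x_{j,i}^{(2)}$.  By (a)
and (b) it sends $z_{[2;k,0]}'$ to $z_u'$, so again $z_u'\in\cR$.

Finally, in the ring $\cL_u^\circ\supseteq\cR$ the nonunit $z_u$ cannot divide
the unit $z_u'$.
\end{proof}

\begin{theorem}[main theorem]\label{thm:main}
For all $\ell,m\ge2$, the pair $\Sigma_{\ell,m}$ is a skew-symmetrizable seed
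of full row rank, and $\cR_{\ell,m}=\cU(\Sigma_{\ell,m})$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:skew} and
Proposition~\ref{prop:initial}.  By Lemma~\ref{lem:upper-bound},
\[ \cU(\Sigma_{\ell,m})=\cL_0\cap\bigcap_{u\in\mathscr M}\cL_u^\circ, \]
and this ring contains $\cR$ by Propositions~\ref{prop:initial}
and~\ref{prop:adjacent}.  Conversely, write an element $f$ of the intersection
as a reduced fraction over the factorial ring $\cR$.  Since $f\in\cL_0$, every
prime factor of the denominator is associate to a mutable variable $z_u$.  But
$f\in\cL_u^\circ$ also has a denominator that is a monomial in $z_u'$ and the
$z_v$ with $v\ne u$.  By Lemma~\ref{lem:prime}, $z_u$ does not divide that
monomial.  The reduced denominator is therefore constant, and $f\in\cR$.
\end{proof}

\begin{remark}[choice of normalization]\label{rem:normalization}
In \cite{FF} the variables are $c_vz_v$, with scalars $c_v\in\kk^\times$ chosen
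so that the exchange relations, written with coefficients $+1$, define regular
functions.  Theorem~\ref{thm:main} holds for every such choice.  Indeed, write
$P_u=M_++M_-$, so that the rescaled binomial is $\alpha M_++\beta M_-$ with
$\alpha,\beta\in\kk^\times$.  The prime $z_u$ divides both binomials and does
not divide $M_+$, whence $\alpha=\beta$.  Thus $z_u'$ is only multiplied by a
scalar, and the rings $\cL_0$ and $\cL_u^\circ$ in Lemma~\ref{lem:upper-bound}
are unchanged.  These rings and the rank of $B$ are also unaffected by the sign
convention for the rows of $B$.
\end{remark}

\end{document}
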